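\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\Z{{\mathbf{Z}}}
\def\Si{{\mathbf{S}}}
\def\Hb{{\overline{\mathbf{H}}}}
\def\Zc{{\mathcal{Z}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gauss maps omitting three values]{Almost minimal surfaces of finite total curvature whose Gauss maps omit three values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 30C62, 30D35, 53A05}

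\begin{abstract}
Osserman proved that the Gauss map of a nonflat complete minimal surface of finite total curvature in Euclidean three-space omits at most three values, and the true maximum is conjectured to be two. We show that the conjectured bound fails under an arbitrarily small, scale-invariant relaxation of the minimal surface equation. For every $Q>1$ we construct a properly immersed surface of finite total curvature which is minimal outside a compact set, whose principal curvatures have ratio between $-Q$ and $-1/Q$ everywhere, and whose Gauss map omits exactly three values. The case $Q=1$ remains open.
\end{abstract}

\maketitle

\section{Introduction}
How many values can the Gauss map of a nonflat complete minimal surface in $\R^{3}$ omit? Fujimoto \cite{Fu} proved that the answer is $4$. Kawakami \cite{Ka} explained this number as the case $m=2$ of a sharp bound $m+2$ for complete metrics of the form $(1+|g|^{2})^{m}|\omega|^{2}$. For surfaces of finite total curvature the answer is not known. In 1964 Osserman \cite{Os1} obtained the upper bound $3$, while the catenoid omits $2$ values. Whether $3$ is attained is \emph{Osserman's problem} \cite[p.~90]{Os2}, and the expected answer is negative. An example would have positive genus \cite{Os1} and total curvature at most $-20\pi$ (\cite{WX}, \cite{Fa}). Ramified versions of Osserman's estimate are given in \cite{KKM}. A proof of the bound $2$ was announced in \cite{JM}, but the problem is regarded as open (\cite{KW}, \cite{Ma}).

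Osserman's bound holds well beyond the class of minimal surfaces. Barbosa, Fukuoka and Mercuri \cite{BFM} proved it for all surfaces of finite geometric type, and Alarc\'on and L\'opez \cite{AL} proved it for complete harmonic immersions of finite total curvature. It is natural to ask whether the conjectured bound $2$ is also robust. It is proved in \cite{BFM} under a nondegeneracy condition on the ends, and it is claimed in \cite{AJ} for all surfaces of finite geometric type. A much weaker form of robustness would be that it holds for surfaces whose Gauss map is $Q$-quasiconformal, for some fixed $Q>1$. Recall that the Gauss map of a minimal surface is conformal.

We show that even this fails. For every $Q>1$ there is a complete negatively curved surface of finite total curvature, minimal outside a compact set, whose Gauss map is $Q$-quasiconformal and omits three values. Thus the precise maximum is $3$ for each $Q>1$. We do not settle Osserman's problem itself, which is the case $Q=1$. Our result shows that a proof of the bound $2$ cannot tolerate any fixed relative error in the equation $H=0$, even on a compact set.

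The surfaces are assembled from many small pieces of a singly periodic minimal surface and its associate surfaces. The difficulty is to make the pieces close up in space. We reduce this to a problem on plane polygons, which we solve by playing an exponential growth estimate against a polynomial one. The idea of obtaining a closed surface from a positive solution of linear matching equations is familiar from normal surface theory and from the work of Kahn and Markovic \cite{KM}. Support functions have been used before to construct saddle surfaces, for instance by Martinez-Maure \cite{MM}.

In Section 2 we state the existence theorem (Theorem \ref{thm-main}) and the theorem on polygons behind it (Theorem \ref{thm-balanced}). They are proved in Sections 3.1 and 3.2, respectively. In Section 4 we treat arbitrary triples of values (Section 4.1) and relate the limit $Q\to1$ to Osserman's problem (Section 4.2).

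\section{Main results}
\subsection{Existence theorem and its corollary}
All immersed surfaces are smooth, connected and oriented. We identify $\Si^{2}$ with $\C\cup\{\infty\}$ by stereographic projection.

\begin{definition}
Let $Q\geq1$. An immersion $X\colon\Sigma\to\R^{3}$ is \emph{$Q$-quasiminimal} if its principal curvatures satisfy
\[
k_{1}k_{2}\leq0,\qquad |k_{1}|\leq Q|k_{2}|,\qquad |k_{2}|\leq Q|k_{1}|
\]
at every point. It is of \emph{finite geometric type} \cite{BFM} if it is complete, $\Sigma$ is a closed surface $\overline{\Sigma}$ minus finitely many points, the Gaussian curvature has only finitely many zeros, and the Gauss map extends to a smooth branched covering $\overline{\Sigma}\to\Si^{2}$.
\end{definition}

The $1$-quasiminimal surfaces of finite geometric type are exactly the nonflat complete minimal surfaces of finite total curvature. For $Q$ close to $1$, quasiminimality says that the mean curvature is pointwise small compared with the second fundamental form. Unlike smallness of the mean curvature alone, this cannot be achieved by rescaling.

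\begin{theorem}\label{thm-main}
Let $a_{1},a_{2},a_{3}$ be distinct points on a great circle of $\Si^{2}$ with $|a_{1}-a_{3}|=|a_{2}-a_{3}|$, and let $Q>1$. Then there exist a compact Riemann surface $\overline{\Sigma}$, a nonconstant meromorphic function $g$ on $\overline{\Sigma}$ branched only over $a_{1},a_{2},a_{3}$, and a proper immersion
\[
X\colon\Sigma=\overline{\Sigma}\setminus g^{-1}(\{a_{1},a_{2},a_{3}\})\to\R^{3}
\]
with the following properties:
\begin{enumerate}
\item[(i)] the Gauss map of $X$ is $g$;
\item[(ii)] $X$ is $Q$-quasiminimal;
\item[(iii)] $X$ is a conformal minimal immersion outside a compact subset of $\Sigma$.
\end{enumerate}
In particular, $X$ is complete, has negative Gaussian curvature and total curvature $-4\pi\deg g$, and its Gauss map omits exactly $a_{1},a_{2},a_{3}$.
\end{theorem}

For example, the omitted values can be the three cube roots of unity.

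\begin{corollary}\label{cor-sharp}
For every $Q>1$, the maximal number of values omitted by the Gauss map of a $Q$-quasiminimal surface of finite geometric type is $3$.
\end{corollary}

\begin{proof}
By \cite{BFM}, the Gauss map of a surface of finite geometric type omits at most $3$ values. The surfaces of Theorem \ref{thm-main} attain this bound.
\end{proof}

\begin{remark}
Theorem \ref{thm-main} contradicts Theorems 2(1) and 3 of the preprint \cite{AJ}. The argument given there asserts that a certain four-sheeted unbranched covering induces a surjection of fundamental groups, whereas the image has index four.
\end{remark}

\subsection{Balanced families of polygons}
Let $\Hb=\{t\in\C\,;\,\im t\geq0\}$. For a smooth map $F\colon\Hb\to\C$, we write $|\nabla^{k}F|$ for the sum of the absolute values of its partial derivatives of order $k$.

\begin{definition}
Let $0<\eps\leq1/100$. A closed polygon in $\C$ with vertices $x_{j}$ $(j\in\Z/n\Z)$ is an \emph{$\eps$-loop} if there is a smooth map $F\colon\Hb\to\C$ of period $n$, called a \emph{filling}, such that $F(j)=x_{j}$ and
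\begin{gather}
|F_{\bar t}|+|\nabla^{2}F|+|\nabla^{3}F|<\eps|F_{t}|\quad\text{on }\Hb,\label{equ-L1}\\
F(t)=\alpha e^{-2\pi it/n}+\beta\quad\text{for large }\im t,\label{equ-L2}
\end{gather}
where $\alpha\neq0$ and $\beta$ are constants. A finite family of polygons, with repetitions allowed, is \emph{balanced} if each directed edge occurs in it as many times as its reverse.
\end{definition}

Thus an $\eps$-loop is a fine sample of the boundary of an immersed exterior domain with an almost conformal parametrization. The simplest examples are clockwise regular polygons with many sides. These alone never form a balanced family, because the signed areas of the members of a balanced family add up to zero.

\begin{theorem}\label{thm-balanced}
For every $\eps\in(0,1/100]$ there exists a nonempty balanced family of $\eps$-loops.
\end{theorem}

\section{Proof of main theorems}
\subsection{Proof of Theorem \ref{thm-main}}
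In this subsection we assume Theorem \ref{thm-balanced}. We begin with the classical description of a surface by its support function. Let $N\colon\Sigma\to\Si^{2}$ be a conformal local diffeomorphism from a Riemann surface, and give $\Sigma$ the metric $\langle dN,dN\rangle$. For a smooth function $u$ on $\Sigma$, set
\[
X[u]=dN(\nabla u)+uN,\qquad A[u]=\nabla^{2}u+u\,\langle dN,dN\rangle .
\]
Differentiation gives $\langle dX[u],N\rangle=0$ and $\langle dX[u],dN\rangle=A[u]$. Conversely, every map $X$ with $\langle dX,N\rangle=0$ equals $X[u]$ for $u=\langle X,N\rangle$. If $A[u]$ is nondegenerate, then $X[u]$ is an immersion with Gauss map $N$, and its principal curvatures are, up to a common sign, the reciprocals of the eigenvalues of $A[u]$.

Below, the constants in $O(\cdot)$ depend only on the triple $a_{1},a_{2},a_{3}$. We say that $u$ is \emph{good} at $p$ if, in a holomorphic coordinate $t$,
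\begin{equation}\label{equ-good}
A[u]=\re(c\,dt^{2})+O(\eps|c|)\quad\text{at }p\text{, for some }c\in\C\setminus\{0\}.
\end{equation}
The matrix of $\re(c\,dt^{2})$ has eigenvalues $\pm|c|$. Hence, if $u$ is good everywhere and $\eps$ is small enough, then $X[u]$ is a $Q$-quasiminimal immersion.

Next we introduce the model surfaces. Write $\R^{3}=\C\times\R$, and extend $\langle\,,\rangle$ complex bilinearly to $\C^{3}$. After a rotation we have $(a_{1},a_{2},a_{3})=(\lambda,-\lambda,\infty)$ with $\lambda>0$. On the $t$-plane, set
\[
g=\lambda\cos2\pi t,\qquad N=\frac{(2g,\,|g|^{2}-1)}{1+|g|^{2}},\qquad
\phi=\frac{(g^{2}-1,\,-i(g^{2}+1),\,-2g)}{g^{2}-\lambda^{2}} .
\]
Then $\langle\phi,\phi\rangle=\langle\phi,N\rangle=0$, and $\phi=(1,-i,0)+Y'$, where
\[
Y(t)=\frac{1}{2\pi\lambda^{2}}\Bigl((\lambda^{2}-1)\cot2\pi t,\;-i(\lambda^{2}+1)\cot2\pi t,\;-\frac{2\lambda}{\sin2\pi t}\Bigr).
\]
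For an affine function $\ell(t)=x+wt$ with $w\neq0$, define
\[
X_{\ell}=(\ell,0)+\re(wY),\qquad u_{\ell}=\langle X_{\ell},N\rangle .
\]
Since $dX_{\ell}=\re(w\phi\,dt)$, this is a minimal surface on $\C\setminus\frac12\Z$ with Gauss map $g$ and horizontal period $w$. Using $\langle\phi,N\rangle=0$, we compute
\begin{equation}\label{equ-model}
A[u_{\ell}]=\re(wq\,dt^{2}),\qquad q=-\langle\phi',N\rangle=-\frac{4\pi}{\lambda\sin2\pi t}.
\end{equation}
The functions $g$ and $Y$ have period $1$, $g$ is even and $Y$ is odd. Therefore the rule $\ell\mapsto u_{\ell}$ is compatible with the coordinate changes
\begin{equation}\label{equ-group}
t\mapsto\pm t+j\qquad(j\in\Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1: the Riemann surface.} Take a nonempty balanced family of $\eps$-loops, and pair each occurrence of a directed edge with an occurrence of its reverse. To a loop with $n$ vertices we assign the half-cylinder $\Hb/n\Z$, called a \emph{face}, on which its filling $F$ is defined. If the edges corresponding to the boundary segments $[j,j+1]$ and $[j',j'+1]$ are paired, we glue these segments by $t'=j+j'+1-t$. We add a point at infinity to each face, and let $\overline{\Sigma}$ be a connected component of the result.

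This is a compact Riemann surface. At a vertex where $k$ corners meet, $t^{2/k}$ is a local coordinate, where $t$ is measured from the vertex. The gluing maps have the form \eqref{equ-group}, so $g$ is a meromorphic function on $\overline{\Sigma}$. It takes the values $a_{1}$, $a_{2}$, $a_{3}$ exactly at the vertices, the midpoints of the edges and the points at infinity, respectively. It has no critical points on the complement $\Sigma$ of these points.

The open sets
\[
\{\operatorname{dist}(t,\Z)<\tfrac25\},\qquad\{\operatorname{dist}(t,\Z+\tfrac12)<\tfrac25\},\qquad\{|\im t|>\tfrac1{10}\}
\]
cover $\C$ and are invariant under \eqref{equ-group}. Their images $U_{1},U_{2},U_{3}$ under $g$ cover $\Si^{2}$. We have $a_{m}\in U_{m}$, and the pairwise intersections of the $U_{m}$ are relatively compact in $\Si^{2}\setminus\{a_{1},a_{2},a_{3}\}$. Put $\Sigma_{m}=\Sigma\cap g^{-1}(U_{m})$. For a point $p$ of a face, with coordinate $t_{p}$, put
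\[
\ell_{p}(t)=F(t_{p})+F_{t}(t_{p})(t-t_{p}).
\]
We shall construct functions $u_{m}$ on $\Sigma_{m}$ $(m=1,2,3)$ with the following properties:
\begin{enumerate}
\item[(a)] $u_{m}$ is good everywhere;
\item[(b)] if $p\in\Sigma_{m}\cap\Sigma_{m'}$ with $m'\neq m$, then the $2$-jet of $u_{m}-u_{\ell_{p}}$ at $p$ is $O(\eps|F_{t}(t_{p})|)$;
\item[(c)] near each puncture, $dX[u_{m}]$ is the real part of a null meromorphic $1$-form with a pole of order at least $2$ there.
\end{enumerate}

\emph{Step 2: the edges.} Around the midpoint of $[j,j+1]$, let $\ell$ be the affine function with $\ell(j)=x_{j}$ and $\ell(j+1)=x_{j+1}$. It is the same function for the two adjacent faces. Set $u_{2}=u_{\ell}$. Properties (a) and (c) are clear. By \eqref{equ-L1}, both $\ell-\ell_{p}$ and its derivative are $O(\eps|F_{t}(t_{p})|)$ at $p$, which gives (b).

\emph{Step 3: the faces.} On the part $y=\im t>1/10$ of a face, define
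\[
v=\langle(F,0)+\re(F_{t}Y),N\rangle=\re\bigl(F\,(N_{1}-iN_{2})+F_{t}\,\langle Y,N\rangle\bigr).
\]
In this region $|q|$ is comparable to $e^{-2\pi y}$. The functions $N_{1}$, $N_{2}$, $Y_{3}$ and their derivatives up to order two are $O(|q|)$, and hence so are those of $\langle Y,N\rangle$. The coefficients and Christoffel symbols of $\langle dN,dN\rangle$ in the coordinate $t$ are $O(1)$. Fix $p$ and put $w=F_{t}(t_{p})$. By \eqref{equ-L1}, the $2$-jets of $F-\ell_{p}$ and $F_{t}-w$ at $p$ are $O(\eps|w|)$. So the $2$-jet of $v-u_{\ell_{p}}$ at $p$ is $O(\eps|wq|)$, and \eqref{equ-model} yields
\[
A[v]=\re(F_{t}q\,dt^{2})+O(\eps|F_{t}q|).
\]

In the region where \eqref{equ-L2} holds, define
\[
v^{*}=\Bigl\langle(F,0)+\re\int_{i\infty}^{t}F_{t}Y'\,dt,\;N\Bigr\rangle .
\]
Since $Y'=O(e^{-2\pi y})$ and $2\pi/n\leq\eps$, the integral converges, has period $n$, and is $O(|F_{t}q|)$ together with its derivative. Thus the $1$-jet of $v-v^{*}$ is $O(|F_{t}q|)$. Moreover $dX[v^{*}]=\re(F_{t}\phi\,dt)$, and so $A[v^{*}]=\re(F_{t}q\,dt^{2})$.

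Let $\chi(y)$ decrease from $1$ to $0$ on a compact interval in this region, beyond $y=1$, with $|\chi'|+|\chi''|\leq\eps$. Then $u_{3}=\chi v+(1-\chi)v^{*}$ satisfies
\[
A[u_{3}]=\chi A[v]+(1-\chi)A[v^{*}]+O(\eps|F_{t}q|).
\]
Hence (a) and (b) hold. So does (c), because $F_{t}\phi\,dt$ has a double pole in the local coordinate $e^{2\pi it/n}$.

\emph{Step 4: the vertices.} Consider a vertex with $k$ corners. All of them correspond to the same point $x\in\C$. On the universal cover of the punctured neighborhood of the vertex, write $t=e^{s}$ and $s=\sigma+i\theta$, so that the deck transformation is $\theta\mapsto\theta+k\pi$. The edges are the rays $\theta=j\pi$. Let $x+w_{j}t$ be the affine function of the $j$-th edge, as in Step 2. Then $w_{j+k}=(-1)^{k}w_{j}$, and $w_{j+1}/w_{j}=1+O(\eps)$ by \eqref{equ-L1}.

Choose logarithms with $\log w_{j+1}-\log w_{j}=O(\eps)$. We obtain
\[
\log w_{j+k}-\log w_{j}=i\pi k\kappa,\qquad\kappa=O(\eps),\qquad k\kappa\in k+2\Z .
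\]
Consequently there is a smooth function $\psi(\theta)$ of period $k\pi$ with
\[
\psi(j\pi)=\log w_{j}-ij\pi\kappa,\qquad|\psi'|+|\psi''|=O(\eps).
\]

For $0<|t|<1/2$ we have an expansion $\phi=\sum_{j\geq-1}\phi_{j}t^{2j}$. Set
\[
P_{\kappa}(t)=\sum_{j\geq-1}\frac{\phi_{j}\,t^{2j+1}}{2j+1+\kappa},\qquad V_{\kappa}=\langle P_{\kappa},N\rangle .
\]
These functions are odd in $t$. They satisfy $d(e^{\kappa s}P_{\kappa})=e^{\kappa s}\phi\,dt$ and $P_{0}=t(1,-i,0)+Y$, so that
\[
u_{x+wt}=\langle(x,0),N\rangle+\re(wV_{0}).
\]
Note that $\langle\phi_{-1},N(0)\rangle=0$ and $N-N(0)=O(|t|^{2})$. Hence, for $|t|\leq2/5$, the $2$-jets of $V_{\kappa}$ and of $V_{\kappa}-V_{0}$ \emph{in the coordinate $s$} are $O(|t|)$ and $O(\eps|t|)$, respectively.

Take $\chi(\sigma)\in[0,1]$ equal to $1$ for $|t|\geq1/20$ and to $0$ for $\sigma$ near $-\infty$, and varying so slowly that $(|\chi'|+|\chi''|)(1+\max|\psi|)\leq\eps$. Define
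\[
W=\exp\bigl(\kappa s+\chi(\sigma)\psi(\theta)\bigr),\qquad u_{1}=\langle(x,0),N\rangle+\re(WV_{\kappa}).
\]
The deck transformation multiplies both $W$ and $V_{\kappa}$ by $(-1)^{k}$, so $u_{1}$ is single-valued. The first and second derivatives of $W$ in the coordinate $s$ are $O(\eps|W|)$. Therefore, at a point $p$ with $W(p)=w$, the $2$-jet of $u_{1}-u_{x+wt}$ in this coordinate is $O(\eps|wt|)$. The coefficients and Christoffel symbols of $\langle dN,dN\rangle$ in the coordinate $s$ are $O(1)$, and $q\,dt^{2}=qt^{2}ds^{2}$ with $|qt^{2}|$ comparable to $|t|$. This proves (a).

If $|t|\geq1/20$ and $j\pi\leq\theta\leq(j+1)\pi$, then $W=w_{j}(1+O(\eps))$, and (b) follows as in Step 2. Where $\chi=0$ we have $dX[u_{1}]=\re(e^{\kappa s}\phi\,dt)$. In the coordinate $t^{2/k}$, the form $e^{\kappa s}\phi\,dt$ is meromorphic with a pole of order $1+k(1-\kappa)/2$, which is an integer greater than $1$. This proves (c).

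\emph{Step 5: patching.} Fix a partition of unity $\chi_{1},\chi_{2},\chi_{3}$ on $\Si^{2}$ subordinate to $U_{1},U_{2},U_{3}$, and set $u=\sum_{m}\chi_{m}(g)u_{m}$. Near a point lying in only one $\Sigma_{m}$ we have $u=u_{m}$. At any other point $p$, the $2$-jet of
\[
u-u_{\ell_{p}}=\sum_{m}\chi_{m}(g)(u_{m}-u_{\ell_{p}})
\]
is $O(\eps|F_{t}(t_{p})|)$ by (b), and $|q|$ is bounded below. Thus $u$ is good everywhere. The constants do not depend on the family of loops, so for small $\eps$ the map $X=X[u]$ is an immersion satisfying (i) and (ii). Property (c) gives (iii). It also shows that $|X|\to\infty$ at each puncture, because the real and imaginary parts of a nonzero null vector are linearly independent. Hence $X$ is proper.
\end{proof}

\subsection{Proof of Theorem \ref{thm-balanced}}
Fix $\eps$. In this subsection $C$ and $c$ denote positive constants which may change from line to line. They depend only on $\eps$ and on objects chosen once and for all.

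The class of $\eps$-loops is invariant under the maps $x\mapsto\alpha x+\beta$ with $\alpha\neq0$. It is also stable under small motions of the vertices.

\begin{lemma}\label{lem-perturb}
There is $\delta\in(0,1/10)$ with the following property. If $(x_{j})$ is an $\eps/2$-loop and $|x'_{j}-x_{j}|\leq\delta|x_{j+1}-x_{j}|$ for all $j$, then $(x'_{j})$ is an $\eps$-loop.
\end{lemma}

\begin{proof}
By \eqref{equ-L1}, $|F_{t}|$ is within a factor $2$ of $|x_{j+1}-x_{j}|$ for $|t-j|\leq1$. Let $B$ be a fixed smooth function supported in $|t|<1/2$ with $B(0)=1$. Then $F+\sum_{j\in\Z}(x'_{j}-x_{j})B(t-j)$ is the required filling if $\delta$ is small.
\end{proof}

We call a smooth map $F\colon\Hb\to\C$ with a period $\omega>0$ a \emph{shape} if $|F_{\bar t}|<(\eps/4)|F_{t}|$ everywhere and $F=\alpha e^{-2\pi it/\omega}+\beta$ for large $\im t$. The ratios $|\nabla^{k}F|/|F_{t}|$ $(k=2,3)$ of a shape are bounded. Hence, for all large $n$ and all real $t_{0}$, the \emph{sample} $x_{j}=F(t_{0}+j\omega/n)$ is an $\eps/2$-loop. When constructing shapes we may allow $\beta$ to be a bounded holomorphic function, since it can be cut off far from the real axis.

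We shall use the rational function
\begin{equation}\label{equ-Phi}
\Phi(z)=z-\frac1z-\frac1{z-1},\qquad\Phi'(z)=\frac{(z^{2}-z+1)^{2}}{z^{2}(z-1)^{2}} .
\end{equation}
It is holomorphic and has no critical points in $\{|z+1|>\sqrt3\}\setminus\{1\}$.

\begin{lemma}\label{lem-area}
There are two shapes whose boundary curves have positive and negative signed area, respectively.
\end{lemma}

\begin{proof}
For $\rho>2$ the map $\Phi(-1+\rho e^{-it})$ gives a shape. Since $\Phi(z)=z-\sum_{j\geq1}(1+2^{j-1})(z+1)^{-j}$ for $|z+1|>2$, its boundary curve has signed area
\[
-\pi\rho^{2}+\pi\sum_{j\geq1}j(1+2^{j-1})^{2}\rho^{-2j}.
\]
This is negative for large $\rho$ and tends to $+\infty$ as $\rho\downarrow2$.
\end{proof}

The next lemma gives two shapes whose boundary curves cancel each other above a horizontal line. Put $\tau=\eps/10$, $h=\tau/10$ and
\[
\gamma(t)=\frac{t+i\sqrt{4-t^{2}}}{2},\qquad I=\{t\in\R\,;\,t^{2}\leq4-h^{2}\},\qquad S(z)=z+\tau\im z .
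\]
The function $\gamma$ is holomorphic without critical points in the strip $|\re t|<2$, and $\gamma(I)$ is the part of the unit circle at height at least $h/2$.

\begin{lemma}\label{lem-pair}
There are shapes $F_{1},F_{2}$ with a common period $\omega>4$ such that
\begin{gather*}
F_{1}(t)=F_{2}(-t)=\gamma(t)\quad\text{for }t\in I,\\
\im F_{1}\leq h\ \text{ and }\ \im F_{2}\leq h\quad\text{on }\R\setminus(I+\omega\Z).
\end{gather*}
The same is true with $S\circ\gamma$ in place of $\gamma$.
\end{lemma}

\begin{proof}
Let $J\colon\C\setminus[-2,2]\to\{|\zeta|>1\}$ be the inverse of $\zeta\mapsto\zeta+1/\zeta$. It agrees with $\gamma$ on the upper half of the strip, and $|J(w)-w|<1$. For large $L$, the function
\[
w_{L}(t)=iL(e^{-it/L}-1)+3i/L
\]
maps $\Hb$ onto the complement of an open disk of radius $L$ which contains $[-2,2]$. Define
\[
G_{1}=J\circ w_{L},\qquad z=1+\frac{2G_{1}}{iL},\qquad
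G_{2}=\frac{2}{iL}\Phi(z)=-\frac1{G_{1}}+\frac{2}{iL}\Bigl(z-\frac1z\Bigr).
\]
We have $z\neq1$ and $|z+1|=2e^{\im t/L}+O(1/L)$. By \eqref{equ-Phi}, $G_{1}$ and $G_{2}$ are holomorphic on $\Hb$ without critical points. They have period $\omega=2\pi L$, and each is a nonzero multiple of $e^{-it/L}$ plus a bounded function. Also $G_{2}+1/G_{1}=O(1/L)$ uniformly on $\R$.

Let $L\to\infty$. Then $w_{L}(t)\to t$ locally uniformly, and $\im w_{L}>0$ on $\Hb\cap\{|\re t|<2\}$. On compact subsets of this half-strip we therefore have, in the $C^{1}$ topology,
\[
G_{1}(t)\to\gamma(t),\qquad G_{2}(t)\to-1/\gamma(t)=\gamma(-t).
\]

We claim that $\im G_{1}<3h/4$ on $[-\pi L,\pi L]\setminus I$ for large $L$. Suppose that $\zeta_{L}=G_{1}(t_{L})$ violates this along a sequence $L\to\infty$. From
\[
(1-|\zeta_{L}|^{-2})\im\zeta_{L}=\im w_{L}(t_{L})\leq3/L
\]
we get $|\zeta_{L}|\to1$. Along a subsequence, $\zeta_{L}\to\gamma(t_{*})$ and $w_{L}(t_{L})\to t_{*}$, where $t_{*}$ is an interior point of $I$. Since $|w_{L}(t_{L})-3i/L|\geq2|t_{L}|/\pi$, the sequence $t_{L}$ is bounded. Hence $t_{L}\to t_{*}$, a contradiction. As $\im(-1/\zeta)=\im\zeta/|\zeta|^{2}$, it follows that $\im G_{2}<h$ on the same set for large $L$.

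Fix a cutoff function $\chi\in[0,1]$ with compact support in the half-strip and equal to $1$ on $I$. Replace $G_{1}$ and $G_{2}$ by $(1-\chi)G_{1}+\chi\gamma(t)$ and $(1-\chi)G_{2}+\chi\gamma(-t)$, periodically. The resulting maps have the required values on $I$ and the required heights on the rest of $\R$. Their complex dilatations $F_{\bar t}/F_{t}$ tend to zero uniformly as $L\to\infty$. This gives $F_{1}$ and $F_{2}$, with dilatations as small as we please.

The shear $S$ preserves heights, and its complex dilatation has modulus at most $\tau/2$. So the last assertion follows by taking $F_{m}+\tau\chi_{0}(\im t)\im F_{m}$, where $\chi_{0}$ decreases very slowly from $1$ to $0$ far from the real axis.
\end{proof}

A vector $v\neq0$ with $|\re v|\geq(\tau/2)|\im v|$ is parallel to the tangent of $\gamma$ at a point of height at least $\tau/3>2h$. If $v$ does not satisfy this inequality, then $S^{-1}v$ does. The roles of $F_{1}$ and $F_{2}$ can also be exchanged. Writing $F'$ for the derivative along $\R$, we conclude:
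\begin{enumerate}
\item[$(*)$] For every $v\in\C\setminus\{0\}$, one of the two pairs of Lemma \ref{lem-pair}, suitably ordered, has a parameter $t_{0}\in I$ such that $\im F_{1}(t_{0})\geq2h$ and $F_{1}'(t_{0})$ is a positive multiple of $v$.
\end{enumerate}

Fix the six shapes given by Lemmas \ref{lem-area} and \ref{lem-pair}. Let $C_{1}$ be twice the ratio of the largest to the smallest value taken by their speeds $|F'|$. Put $R_{0}=8/\delta$, fix an integer $R\geq2C_{1}R_{0}$, and set
\[
E=\{v\in\Z[i]\,;\,R\leq\max(|\re v|,|\im v|)\leq2R\}.
\]

A \emph{chain} is a finite real linear combination of directed edges $[x,y]$, where $x\neq y$ lie in $\Z[i]$, subject to $[y,x]=-[x,y]$. Its \emph{mass} is the sum of the absolute values of its coefficients. A \emph{cycle} is a chain with zero boundary. The signed area of a cycle is obtained by extending $[x,y]\mapsto\im(\bar xy)/2$ linearly, and is invariant under translations. An \emph{$E$-chain} is a chain involving only edges with $y-x\in E$. We denote by $\Zc$ the space of $E$-chains which are cycles, and by $T_{x}$ the translation by $x\in\Z[i]$.

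Every polygon with vertices in $\Z[i]$ defines a cycle. We write $D\succeq D'$, or $D'\preceq D$, if $D-D'$ is a linear combination, with nonnegative coefficients, of $\eps$-loops with vertices in $\Z[i]$. This relation is transitive and is preserved by sums, positive multiples, translations and the map $x\mapsto-x$. Our aim is to find a nontrivial combination of this kind which vanishes.

\begin{lemma}\label{lem-taper}
If $R_{0}\leq|y-x|\leq4C_{1}R$, then there is an $E$-chain $D\succeq[x,y]$ of mass at most $C$ which lies within distance $C$ of $x$.
\end{lemma}

\begin{proof}
Let $s=|y-x|$, and fix $n_{0}$ such that the clockwise regular $n_{0}$-gon is an $\eps/2$-loop. Place such a polygon, of side $(1\pm\delta)s$, so that one side has the same direction and midpoint as $[y,x]$. Move the ends of this side to $y$ and $x$, and move the other vertices to nearest lattice points. By Lemma \ref{lem-perturb} we get an $\eps$-loop containing $[y,x]$. Adding it to $[x,y]$ replaces this edge by $n_{0}-1$ others. Since $\delta s\geq8$, their lengths lie in
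\[
[(1+\delta/4)s,\,(1+2\delta)s]\quad\text{or}\quad[(1-2\delta)s,\,(1-\delta/4)s],
\]
according to the sign chosen. We repeat this operation, with the sign $+$ for edges shorter than $3R/2$ and the sign $-$ for edges longer than $2R$. After a bounded number of rounds all lengths lie in $[3R/2,2R]$, and lattice vectors of such lengths belong to $E$.
\end{proof}

For $b\in\{1,i\}$ let $E_{b}=\{u\in E\,;\,u+b\in E\}$. The sets $E$, $E_{1}$ and $E_{i}$ are rectangular lattice annuli, and each is connected by unit steps. An \emph{elementary cycle} with center $y$ is a cycle
\[
[y-u,y+b]+[y+b,y+b+u']-[y-u,y]-[y,y+b+u'],
\]
where $b\in\{1,i\}$, $u,u'\in E_{b}$ and $|u-u'|\leq1$. It records the effect of moving one vertex of a polygon from $y$ to $y+b$. Up to translation there are finitely many elementary cycles.

\begin{lemma}\label{lem-span}
The elementary cycles span $\Zc$.
\end{lemma}

\begin{proof}
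Let $f$ be a linear functional on $E$-chains which vanishes on the elementary cycles. It suffices to show that $f$ vanishes on $\Zc$. For $u,u'\in E_{b}$ with $|u-u'|\leq1$ we have
\[
f[y-u,y+b]-f[y-u,y]=f[y,y+b+u']-f[y+b,y+b+u'].
\]
Since $E_{b}$ is connected, the left side does not depend on $u$. Call it $\alpha_{b}(y)$. Choosing $u$ with $u,u+1,u+i,u+1+i\in E$, we see that
\[
\alpha_{1}(y)+\alpha_{i}(y+1)=\alpha_{i}(y)+\alpha_{1}(y+i).
\]
Hence $\alpha_{b}(y)=\varphi(y+b)-\varphi(y)$ for some function $\varphi$ on $\Z[i]$. The functional $\tilde f[x,y]=f[x,y]-\varphi(y)+\varphi(x)$ agrees with $f$ on cycles. Since $E$ is connected, $\tilde f[x,x+v]$ does not depend on $v\in E$. Call it $\beta(x)$. Reversing the edge gives $\beta(x+v)=-\beta(x)$ for all $v\in E$. Applying this to $v=R$, $R$, $-2R$ in turn, we get $\beta=0$.
\end{proof}

The next lemma is the key step. It trades an elementary cycle, of either sign, for a cycle which is closer to the origin by a definite factor.

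\begin{lemma}\label{lem-retract}
There are $r_{0}>0$ and $c\in(0,1)$ with the following property. For every elementary cycle $Z$ whose center $y$ satisfies $|y|\geq r_{0}$, there is $D\in\Zc$ of mass at most $C|y|$, lying in the disk $|x|\leq(1-c)|y|$, such that
\[
D\succeq0,\qquad D+Z\succeq0,\qquad D-Z\succeq0 .
\]
\end{lemma}

\begin{proof}
Let $u,u',b$ be the data of $Z$. Apply $(*)$ to $v=iu/y$ to get $F_{1},F_{2},t_{0}$. Let $n=\lfloor\vartheta|y|\rfloor$, where $\vartheta>0$ is a small constant fixed below; then $n$ is large if $r_{0}$ is. Set
\[
\mu=\frac{nu}{\omega F_{1}'(t_{0})},\qquad\Psi(\zeta)=y+\mu\,(\zeta-F_{1}(t_{0})).
\]
Then $i\mu$ is a positive multiple of $y$, and $n/C\leq|\mu|\leq Cn$ with $C$ independent of $\vartheta$. Consider the two $\eps/2$-loops
\[
x_{j}=\Psi\bigl(F_{1}(t_{0}+j\omega/n)\bigr),\qquad x'_{j}=\Psi\bigl(F_{2}(-t_{0}+j\omega/n)\bigr).
\]
Their edges have lengths in $[R/C_{1},3C_{1}R]$. We have $x_{0}=y$ and $x_{\pm1}=y\pm u+O(1/n)$. Moreover $x'_{-j}=x_{j}$ whenever $t_{0}+j\omega/n\in I$.

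Move $x_{-1}=x'_{1}$ to $y-u$ and $x_{1}=x'_{-1}$ to $y+b+u'$. Move every other vertex to a nearest lattice point, by a fixed rule. By Lemma \ref{lem-perturb} we obtain $\eps$-loops $\Gamma$ and $\Gamma'$. The same lemma allows us, in addition, to move the vertex $y$ to $y+b$ in either of them. Thus $\Gamma+Z$ and $\Gamma'-Z$ are $\eps$-loops as well.

In the sum $\Gamma+\Gamma'$, the edges whose parameter intervals lie in $I+\omega\Z$ cancel. By Lemma \ref{lem-pair}, the ends of the remaining edges correspond to points of the curves $F_{1},F_{2}$ at height at most $3h/2$. Before rounding, these ends therefore have the form $y+\mu\zeta$ with $\im\zeta\leq-h/2$ and $|\zeta|\leq C$. If $\vartheta$ is small enough, then
\[
|y+\mu\zeta|^{2}=|y|^{2}+2|y||\mu|\im\zeta+|\mu|^{2}|\zeta|^{2}\leq|y|^{2}-\tfrac12h|y||\mu|\leq(1-2c)^{2}|y|^{2}
\]
for some $c>0$. Finally, apply Lemma \ref{lem-taper} to each of the at most $2n$ remaining edges. This gives $D\in\Zc$ with $D\succeq\Gamma+\Gamma'$, and $D$ has all the required properties if $r_{0}$ is large.
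\end{proof}

\begin{lemma}\label{lem-unit}
There is $P\in\Zc$, which is a nonempty sum of $\eps$-loops with positive coefficients, with the following properties. Put $P(r)=\sum_{|x|\leq r}T_{x}P$.
\begin{enumerate}
\item[(1)] If $D\in\Zc$ has mass $M$ and lies in the disk $|x|\leq r$, then $\pm D\preceq CM\,P(r+C)$.
\item[(2)] $P=(T_{1}Z'-Z')+(T_{i}Z''-Z'')$ for some $Z',Z''\in\Zc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-retract} and translation, every elementary cycle is a difference $(D+Z)-D$ of two elements of $\Zc$ which are $\succeq0$. By Lemma \ref{lem-span}, $\Zc$ is spanned by the translates of finitely many such elements. Let $P_{0}$ be their sum.

There are also elements of $\Zc$ which are $\succeq0$ and have signed area of either sign. Indeed, sample a shape $F$ of Lemma \ref{lem-area} at $n$ points, dilate by $nR/(\omega|F'(0)|)$, round the vertices to the lattice, and apply Lemma \ref{lem-taper} to each edge. The area of the dilated sample is asymptotic to a nonzero multiple of $n^{2}$, and the last two operations change it by $O(n)$. Add a nonnegative multiple of one of these elements to $P_{0}$ to make the area zero. Then add the image of the result under $x\mapsto-x$. We obtain $P\succeq P_{0}$, which has area zero and is invariant under $x\mapsto-x$. By construction, for each $Z\in\Zc$ there is a constant $C_{Z}$ with
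\begin{equation}\label{equ-dominate}
\pm Z\preceq C_{Z}\,P(C_{Z}).
\end{equation}

Let $V\subset E$ contain exactly one vector from each pair $\pm v$. For $v\in V$ choose a path $\pi[0,v]$ of unit edges from $0$ to $v$. For $b\in\{1,i\}$ choose a path $\iota[0,b]$ from $0$ to $b$ which is an $E$-chain. Extend $\pi$ and $\iota$ to linear maps commuting with translations. Define elements of $\Zc$ by
\[
Z_{v}=[0,v]-\iota\pi[0,v]\quad(v\in V),\qquad Z_{0}=\iota(\square),
\]
where $\square$ is the positively oriented boundary of the unit square. The cycle $Z_{0}$ has area $1$, because its opposite sides are translates of each other. For $D\in\Zc$, the decomposition $D=(D-\iota\pi D)+\iota\pi D$ reads
\begin{equation}\label{equ-expand}
D=\sum_{v\in V\cup\{0\}}\ \sum_{x\in\Z[i]}c_{v}(x)\,T_{x}Z_{v}.
\end{equation}
Here $c_{v}(x)$ is the coefficient of $[x,x+v]$ in $D$ for $v\in V$, and $c_{0}(x)$ is the winding number of $\pi D$ about the center of $T_{x}\square$. In the situation of (1), these coefficients are at most $CM$ in absolute value and vanish for $|x|>r+C$. So (1) follows from \eqref{equ-dominate}.

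Now take $D=P$ in \eqref{equ-expand}. The invariance under $x\mapsto-x$ gives $c_{v}(-x-v)=-c_{v}(x)$, and hence $\sum_{x}c_{v}(x)=0$, for $v\in V$. Comparing areas, we then get $\sum_{x}c_{0}(x)=0$. Each $T_{x}Z_{v}-Z_{v}$ has the form stated in (2), by telescoping along a path of unit steps from $0$ to $x$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-balanced}]
We first show that $P(r)$ grows at least exponentially with respect to $\preceq$. For $0<\eta\leq1$ put
\[
\rho(x)=\max\{e^{\eta(r-|x|)}-1,\,0\},\qquad P_{\rho}=\sum_{x}\rho(x)T_{x}P .
\]
By Lemma \ref{lem-unit}(2) and summation by parts,
\[
P_{\rho}=\sum_{x}\bigl(\rho(x-1)-\rho(x)\bigr)T_{x}Z'+\sum_{x}\bigl(\rho(x-i)-\rho(x)\bigr)T_{x}Z''.
\]
The function $\log(1+\rho)$ is $\eta$-Lipschitz. Hence the coefficients here are at most $2\eta(1+\rho(x))$ in absolute value, and they vanish for $|x|>r+1$. Applying \eqref{equ-dominate} to $Z'$ and $Z''$, and using the Lipschitz bound again, we obtain
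\[
P_{\rho}\preceq C\eta\,\bigl(P_{\rho}+P(r+C)\bigr)
\]
with $C$ independent of $\eta$ and $r$. Fix $\eta$ with $C\eta\leq1/2$. Then $P_{\rho}\preceq P(r+C)$, and therefore
\begin{equation}\label{equ-exp}
(e^{\eta(r-r')}-1)\,P(r')\preceq P(r+C)\qquad(0<r'<r).
\end{equation}

On the other hand, $P(r)$ grows at most polynomially. By Lemma \ref{lem-span}, for large $r$ it is a sum of at most $Cr^{2}$ elementary cycles, with bounded coefficients and with centers in the disk $|y|\leq r+C$. Each such cycle $Z$ satisfies
\[
\pm Z\preceq Cr\,P((1-c)r+C).
\]
If $|y|\geq r_{0}$, this follows from Lemmas \ref{lem-retract} and \ref{lem-unit}(1). If $|y|<r_{0}$, it follows from Lemma \ref{lem-unit}(1) alone. Thus
\begin{equation}\label{equ-poly}
P(r)\preceq Cr^{3}\,P((1-c)r+C).
\end{equation}

Combining \eqref{equ-exp} and \eqref{equ-poly}, we get, for large $r$,
\[
P(r)\preceq\frac{Cr^{3}}{e^{\eta(cr-C)}-1}\,P(r)\preceq\frac12P(r).
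\]
Hence $-P(r)\succeq0$. Since $P(r)$ is itself a nonempty sum of $\eps$-loops with positive coefficients, we obtain a relation $\sum_{j=1}^{k}m_{j}\Gamma_{j}=0$ among $\eps$-loops, with $k\geq1$ and all $m_{j}>0$. This is a finite homogeneous linear system for $(m_{j})$ with integer coefficients. Its rational solutions are dense among its real solutions, so it has a solution in positive integers. The family consisting of $m_{j}$ copies of each $\Gamma_{j}$ is balanced.
\end{proof}

\section{Applications}
\subsection{Other triples of omitted values}
The special position of the triple in Theorem \ref{thm-main} was used to make $Y_{3}$ decay in Step 3. Small motions of the triple are harmless; compare the bending of ends in \cite[Theorem 1]{AJ}.

\begin{corollary}\label{cor-open}
For each $Q>1$, the conclusion of Theorem \ref{thm-main} holds for all triples in an open subset of $(\Si^{2})^{3}$ containing the triples considered there.
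\end{corollary}

\begin{proof}
Take a surface given by Theorem \ref{thm-main} for some $Q'\in(1,Q)$, with Gauss map $N$ and support function $u$. Let $(a'_{1},a'_{2},a'_{3})$ be a nearby triple. There is a diffeomorphism $\Theta$ of $\Si^{2}$, close to the identity in the $C^{2}$ topology, which takes $a_{m}$ to $a'_{m}$ and is a rotation on a fixed neighborhood of each $a_{m}$. Use the same function $u$ with the Gauss map $\Theta\circ N$ and the complex structure induced by it. Over these neighborhoods the surface is merely rotated. On the remaining compact set, $A[u]$ changes arbitrarily little.
\end{proof}

\begin{corollary}\label{cor-all}
Let $a_{1},a_{2},a_{3}$ be any three distinct points of $\Si^{2}$. Then, for some $Q>1$, there is a properly immersed, negatively curved, $Q$-quasiminimal surface of finite geometric type whose Gauss map omits exactly $a_{1},a_{2},a_{3}$.
\end{corollary}

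\begin{proof}
An invertible linear map $L$ of $\R^{3}$ acts on unit normals by the diffeomorphism $a\mapsto{}^{t}L^{-1}a/|{}^{t}L^{-1}a|$. It changes the induced metric by a bounded factor and multiplies the second fundamental form by a positive function. So it preserves the class of surfaces in the statement, with a different $Q$.

This action is transitive on linearly independent triples, and Corollary \ref{cor-open} supplies one such triple. A linearly dependent triple spans a plane. After reordering, it satisfies $\alpha_{1}a_{1}+\alpha_{2}a_{2}+\alpha_{3}a_{3}=0$ with $\alpha_{1},\alpha_{2}>0$. If $\alpha_{3}\neq0$, we send $\alpha_{1}a_{1}$ and $\alpha_{2}a_{2}$ to orthonormal vectors. If $\alpha_{3}=0$, we send $a_{1}$ and $a_{3}$ to orthonormal vectors. In both cases the new triple satisfies the hypothesis of Theorem \ref{thm-main}.
\end{proof}

We do not know whether $Q$ can be taken arbitrarily close to $1$ for every fixed triple.

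\subsection{Minimal surfaces as limits}
Fix a triple as in Theorem \ref{thm-main}. For $Q>1$, let $d(Q)$ be the least degree of the Gauss map of a $Q$-quasiminimal surface of finite geometric type omitting this triple. Theorem \ref{thm-main} says that $d(Q)$ is finite. For this triple, Osserman's problem is therefore a question about the growth of $d(Q)$.

\begin{proposition}
The triple is omitted by the Gauss map of a nonflat complete minimal surface of finite total curvature if and only if $d(Q)$ stays bounded as $Q\downarrow1$.
\end{proposition}

\begin{proof}
A minimal surface is $Q$-quasiminimal for every $Q$, which gives one implication. Conversely, let $X_{n}\colon\Sigma_{n}\to\R^{3}$ be $Q_{n}$-quasiminimal surfaces of finite geometric type with $Q_{n}\to1$, whose Gauss maps $N_{n}$ have degree at most $d$ and omit the triple. Let $r_{n}(p)$ be the intrinsic distance from $p$ to the set where $|N_{n}-N_{n}(p)|\geq1/10$. This function is locally bounded away from zero and tends to infinity at the ends. After a dilation we may assume that $\inf r_{n}=1$. Choose $p_{n}$ with $r_{n}(p_{n})\leq2$, and translate so that $X_{n}(p_{n})=0$.

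Around each point, $X_{n}$ is then the graph of a function $f$ over the disk of radius $1/2$ in the tangent plane, with $|\nabla f|\leq1/5$. The map $f_{x}-if_{y}$ is quasiregular with uniformly bounded dilatation. By the interior estimates for such maps \cite[Section 12.1]{GT}, $f$ is uniformly bounded in $C^{1,\alpha}$ and in $W^{2,2}$ on the disk of radius $1/4$, for some $\alpha>0$. A subsequence of the pointed immersions therefore converges locally in $C^{1}$ to a complete immersion $X$, compact subsets of whose domain are identified with subsets of $\Sigma_{n}$ for large $n$.

The mean curvatures of the graphs are $O((Q_{n}-1)|\nabla^{2}f|)$, so they tend to zero locally in $L^{2}$. Thus $X$ is minimal. It is nonflat because $r_{n}(p_{n})\leq2$. Its Gauss map has nonzero local degree at every point. Hence a value taken by it at $k$ distinct points is taken at least $k$ times by $N_{n}$ for large $n$. So it omits the triple and takes every value at most $d$ times, and $X$ has finite total curvature.
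\end{proof}

\end{document}
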